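\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\Large\bf A parametrically light gravitino\\ from bulk moduli mediation in five dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how light the gravitino can be when supersymmetry breaking is mediated by the bulk action of five-dimensional supergravity on a flat $S^1/Z_2$. For every norm function we derive upper bounds on the gaugino and scalar masses in units of $m_{3/2}$, and we construct Minkowski vacua, with all moduli stabilized, which show that the bounds are sharp. In an explicit weakly coupled model the hierarchy grows linearly with the length of the fifth dimension, and the tree-level sfermion masses can be exactly flavor universal for arbitrary wavefunction localization. The model reproduces any flavor-diagonal MSSM spectrum. Applied to a published natural spectrum, it gives gravitino dark matter of mass $2$~MeV, five orders of magnitude below the lightest Higgsino, which then decays before nucleosynthesis.
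\end{abstract}

\tableofcontents

\section{Introduction}

Supersymmetry (SUSY) near the TeV scale stabilizes the Higgs boson mass, and its local version contains a dark matter candidate, the gravitino. The viability of this candidate depends on a mass ratio. The next-to-lightest superparticle (NLSP) has a lifetime proportional to $m_{3/2}^2/m_{\rm NLSP}^5$. A neutralino NLSP of a few hundred GeV decays before big bang nucleosynthesis (BBN) only if the gravitino is lighter by four to five orders of magnitude.

Such a ratio is familiar from gauge mediation~\cite{GR} and from warped models~\cite{GP}. It can also be imposed in no-scale supergravity by a special choice of the gauge kinetic function~\cite{EEN}. In gravity mediation the known hierarchies are much milder. Kersten and Lebedev~\cite{KL} found the conditions for the gravitino to be the lightest superparticle, and expected its mass to remain of the order of the soft masses. Buchm\"uller, Hamaguchi and Kersten~\cite{BHK} bounded it from below when gaugino masses come from a boundary operator. In five dimensions, with the cutoff at the Planck scale of that theory, they found that it cannot be much lighter than the neutralinos. The radion gives gaugino masses through the bulk action~\cite{CL}, but in flat space these do not exceed $m_{3/2}$. The exchange of bulk vector multiplets gives scalar masses~\cite{CLP,AS,AOSY,DvG}, which can be large and approximately universal, but it gives no gaugino masses or $A$-terms~\cite{DvG}.

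Otsuka~\cite{Otsuka} proposed to obtain the hierarchy from a small K\"ahler metric of the SUSY-breaking field, and built a model in five-dimensional supergravity (5D SUGRA) with stabilized moduli and inflation. There the gravitino, the NLSP and the gluino have masses of $395$, $415$ and $1575$~GeV. The gaugino masses come from free boundary coefficients, the first two sfermion generations are not degenerate, and consistency with BBN relies on a right-handed sneutrino NLSP. The gluino is now below the LHC limit of about $2.25$~TeV~\cite{BBS}.

In this paper we solve the problem of the attainable hierarchy in the same class of theories, without boundary gauge kinetic or K\"ahler terms. We obtain three results.
\begin{itemize}
\item For any norm function, the soft masses obey the sharp bounds (\ref{boundM}) and (\ref{boundm}). With two or more moduli, every moduli $F$-term inside the ellipsoid allowed by the vanishing vacuum energy occurs in a vacuum with all moduli stabilized.
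\item A model with four moduli has the spectrum (\ref{spectrum}). Its hierarchy grows as $M_{\rm Pl}L$ at fixed bulk couplings, where $L$ is the length of the fifth dimension. This is the fastest growth that the bounds allow.
\item The model admits exact tree-level flavor universality together with localized wavefunctions. It can also reproduce any flavor-diagonal spectrum of the minimal supersymmetric standard model (MSSM), with $m_{3/2}$ as an independent parameter.
\end{itemize}
These results are derived from the tree-level two-derivative effective Lagrangian. The statements about the cutoff and the relic abundance are estimates, and the Higgs boson mass is taken from the literature.

In Sec.~\ref{sec:4D} we state the conditions for a hierarchy in an invariant form. Section~\ref{sec:5D} contains the bounds, the vacua and the explicit model. In Sec.~\ref{sec:DM} we turn to flavor, the sparticle spectrum and dark matter, and Sec.~\ref{sec:con} concludes. Appendices~\ref{app:A} and~\ref{app:B} prove the existence and the stability of the vacua.

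\section{The mass hierarchies in four-dimensional supergravity}
\label{sec:4D}

We set the reduced Planck mass $M_{\rm Pl}$ to one unless it is displayed. In a Minkowski vacuum without $D$-terms, the auxiliary fields $F^A=-e^{K/2}K^{A\bar B}\overline{D_BW}$ satisfy
\begin{equation}
K_{A\bar B}F^A\bar F^{\bar B}=3m_{3/2}^2 .
\label{mink}
\end{equation}
Let $f_a$ be the gauge kinetic functions, and let $Z_\alpha$ be the coefficient of $|Q_\alpha|^2$ in $\Omega=-3e^{-K/3}$ for a matter field $Q_\alpha$. The soft terms are~\cite{KapL}
\begin{equation}
M_a=F^A\partial_A\ln{\rm Re}f_a,\qquad
{\cal A}_\alpha=F^A\partial_A\ln Z_\alpha,\qquad
m_\alpha^2=-F^A\bar F^{\bar B}\partial_A\partial_{\bar B}\ln Z_\alpha .
\label{soft}
\end{equation}
A constant Yukawa coupling $Q_\alpha Q_\beta Q_\gamma$ has the $A$-term ${\cal A}_\alpha+{\cal A}_\beta+{\cal A}_\gamma$.

Rescaling a SUSY-breaking field $X$ changes $K_{X\bar X}$ at will and changes no mass. A small K\"ahler metric therefore has a meaning only in combination with assumptions on $f_a$ and $Z_\alpha$. The invariant requirements are the following.
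\begin{description}
\item[$\bullet$] Hierarchy:\\
The derivatives in Eq.~(\ref{soft}) must be large along the \emph{unit} vector $F^A/(\sqrt3\,m_{3/2})$. In particular, heavy gauginos need a large $F$-term for a field that enters $f_a$.
\item[$\bullet$] Stability:\\
The scalar partner of the goldstino must not be tachyonic~\cite{GRS}. For one light field $\zeta$ with $K_{\zeta\bar\zeta}=1$ at the vacuum, its average squared mass is
\begin{equation}
m_X^2=(2-3R)\,m_{3/2}^2,\qquad
R=K_{\zeta\zeta\bar\zeta\bar\zeta}-|K_{\zeta\zeta\bar\zeta}|^2 .
\label{sg}
\end{equation}
\end{description}
In 5D SUGRA the bulk action fixes $f_a$, $Z_\alpha$ and $K$ together, so the two requirements cannot be arranged separately. We now show that they are compatible.

\section{A light gravitino in 5D SUGRA}
\label{sec:5D}

\subsection{4D effective Lagrangian}

We consider 5D SUGRA with one compensator hypermultiplet on the flat interval $0\le y\le L$. The $Z_2$-odd vector multiplets give moduli $T^I$, $I=1,\dots,n_V$, and we write $t^I={\rm Re}\,T^I$. The cubic norm function ${\cal N}(t)$ defines the positive definite matrix
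\begin{equation}
a_{IJ}=-\tfrac12\,\partial_I\partial_J\ln{\cal N},\qquad a_{IJ}t^It^J=\tfrac32 .
\end{equation}
The compactification scale is $M_c=\pi/L$, with $M_{\rm Pl}L={\cal N}^{1/2}$.

A hypermultiplet with real charges $c_{\alpha I}$ under the odd vector multiplets has a chiral zero mode $Q_\alpha$. Its profile is $e^{-z_\alpha y/L}$, where $z_\alpha=c_\alpha\cdot t$. We define
\begin{equation}
Y(z)=\frac{1-e^{-2z}}{2z},\qquad
q_\alpha\cdot q_\beta=c_\alpha\cdot a^{-1}\cdot c_\beta-\tfrac23 z_\alpha z_\beta .
\end{equation}
The product $q_\alpha\cdot q_\beta$ is positive semidefinite by the Cauchy--Schwarz inequality, and it vanishes for $n_V=1$.

Our starting point is the effective Lagrangian of Ref.~\cite{AOSY}, Eqs.~(3.2)--(3.4), at zero warping, which is also the one used in Ref.~\cite{Otsuka}:
\begin{align}
f_a&=\xi_a\cdot T,\qquad
W=W^{(0)}(Q_\alpha)+W^{(L)}(e^{-c_\alpha\cdot T}Q_\alpha),\nonumber\\
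\Omega&={\cal N}^{1/3}\Big[-3+2\sum_\alpha Y(z_\alpha)|Q_\alpha|^2
+\sum_{\alpha,\beta}\Omega^{(4)}_{\alpha\beta}|Q_\alpha|^2|Q_\beta|^2+{\cal O}(|Q|^6)\Big],\nonumber\\
\Omega^{(4)}_{\alpha\beta}&=-q_\alpha\cdot q_\beta\,
\frac{Y(z_\alpha+z_\beta)-Y(z_\alpha)Y(z_\beta)}{z_\alpha z_\beta}
+\frac13Y(z_\alpha+z_\beta).
\label{Leff}
\end{align}
The real constants $\xi_{aI}$ are the bulk Chern--Simons couplings to the standard model gauge fields, so that $g_a^{-2}=\xi_a\cdot t$. The boundary superpotentials $W^{(0)}$ and $W^{(L)}$ are arbitrary. At $Q_\alpha=0$ the K\"ahler metric is block diagonal, with $K_{I\bar J}=a_{IJ}/2$ and $K_{\alpha\bar\alpha}=2Y(z_\alpha)$.

\subsection{Soft terms and their upper bounds}

It is useful to introduce
\begin{equation}
\ell(z)=\coth z-\frac1z,\qquad G(x,y)=\frac{\ell(x)+\ell(y)}{x+y},
\end{equation}
both extended by continuity. The function $\ell$ is odd, and
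\begin{equation}
0<\frac1{z^2}-\frac1{\sinh^2z}=\ell'(z)
=2\sum_{n\ge1}\frac{n^2\pi^2-z^2}{(n^2\pi^2+z^2)^2}\le\frac13 .
\end{equation}
Since $G(x,y)$ is the mean slope of $\ell$ between $-y$ and $x$, we have $0<G\le G(0,0)=1/3$. From $Y(z)=e^{-z}\sinh z/z$ we find
\begin{equation}
(\ln Y)'=\ell-1,\qquad
\frac{Y(x+y)}{Y(x)Y(y)}=\frac{xy\,(\coth x+\coth y)}{x+y}=1+xy\,G(x,y).
\label{ident}
\end{equation}
The quartic coupling then becomes
\begin{equation}
\Omega^{(4)}_{\alpha\beta}=Y(z_\alpha)Y(z_\beta)\Big[\frac13-\Delta_{\alpha\beta}\,G(z_\alpha,z_\beta)\Big],\qquad
\Delta_{\alpha\beta}=c_\alpha\cdot a^{-1}\cdot c_\beta-z_\alpha z_\beta .
\label{quartic}
\end{equation}

We consider vacua in which the scalar expectation values of the hypermultiplets are negligible, as in Ref.~\cite{Otsuka}. SUSY may be broken by the moduli and by any number of gauge-singlet zero modes $X_j$. Their shares of Eq.~(\ref{mink}) are
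\begin{equation}
p_T=\frac{a_{IJ}F^I\bar F^J}{6m_{3/2}^2},\qquad
p_j=\frac{2Y(z_j)|F^{X_j}|^2}{3m_{3/2}^2},\qquad p_T+\sum_jp_j=1 .
\end{equation}
We insert $Z_\alpha=2{\cal N}^{1/3}[Y(z_\alpha)+\sum_j\Omega^{(4)}_{\alpha j}|X_j|^2]$ into Eq.~(\ref{soft}) and use $\partial/\partial T^I=\frac12\partial/\partial t^I$. The result at the scale $M_c$ is
\begin{align}
M_a&=\frac{\xi_a\cdot F}{2\,\xi_a\cdot t},\qquad
{\cal A}_\alpha=\frac{F^I\partial_I{\cal N}}{6{\cal N}}+\frac{c_\alpha\cdot F}{2}\,[\ell(z_\alpha)-1],\nonumber\\
m_\alpha^2&=m_{3/2}^2\Big[p_T+\frac12\sum_jp_j\big(3\Delta_{\alpha j}G(z_\alpha,z_j)-1\big)\Big]
-\frac{|c_\alpha\cdot F|^2}{4}\,\ell'(z_\alpha).
\label{general}
\end{align}
Here $F$ denotes the vector of moduli $F$-terms and $\partial_I=\partial/\partial t^I$. As a check, the charges and moduli values of Ref.~\cite{Otsuka} give $m_\alpha/m_{3/2}\simeq4.3$, $3.9$ and $1.5$ for the three quark doublets, in agreement with the masses tabulated there.

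The Cauchy--Schwarz inequality applied to $\xi_a\cdot F$ gives
\begin{equation}
\boxed{\ |M_a|^2\le\frac32\,p_T\,\frac{\xi_a\cdot a^{-1}\cdot\xi_a}{(\xi_a\cdot t)^2}\;m_{3/2}^2\ }
\label{boundM}
\end{equation}
For the scalars, note that $3\Delta_{\alpha j}G-1=3\,q_\alpha\cdot q_j\,G-(1+z_\alpha z_jG)$. The last bracket is positive by Eq.~(\ref{ident}). Together with $0<G\le1/3$ and $\ell'>0$, this gives
\begin{equation}
\boxed{\ m_\alpha^2\le\Big[p_T+\frac12\,|q_\alpha|\sum_jp_j|q_j|\Big]m_{3/2}^2\ }
\label{boundm}
\end{equation}
where $|q|=(q\cdot q)^{1/2}$. These formulas have three consequences.

First, a small K\"ahler metric does not by itself produce a hierarchy. If $z_X>0$ and we scale $c_X\to\lambda c_X$ with $\lambda\to\infty$, then $K_{X\bar X}\to0$, while $\Delta_{\alpha X}G$ tends to a finite limit. For a single modulus, no gaugino or scalar is heavier than the gravitino at $M_c$, whatever the charges.

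Second, take ${\cal N}=t^1t^2t^3$, for which $a^{-1}={\rm diag}\,(2(t^I)^2)$. If all $\xi_{aI}$ are non-negative, as in Ref.~\cite{Otsuka}, then $\xi_a\cdot a^{-1}\cdot\xi_a\le2(\xi_a\cdot t)^2$. The bulk action then gives at most $|M_a|=\sqrt3\,m_{3/2}$.

Third, define $\hat q_\alpha=|q_\alpha|/{\cal N}^{1/2}$ and $\hat\xi_a=(\xi_a\cdot a^{-1}\cdot\xi_a/{\cal N})^{1/2}$. These are the 5D gauge and Chern--Simons couplings in units of $L$, and they control the loop expansion. In terms of them,
\begin{equation}
\frac{|M_a|}{m_{3/2}}\le\sqrt{\frac32}\;g_a^2\hat\xi_a\,M_{\rm Pl}L,\qquad
\frac{m_\alpha^2}{m_{3/2}^2}\le1+\frac12\,\hat q_\alpha\max_j\hat q_j\,(M_{\rm Pl}L)^2 .
\label{linear}
\end{equation}
At fixed couplings the hierarchy can therefore grow at most linearly in $M_{\rm Pl}L$.

\subsection{Moduli stabilization and sharpness of the bounds}
\label{sec:stab}

The bound (\ref{boundM}) is useful only if the moduli can have large $F$-terms while being stabilized. We will establish the following statement.

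\medskip\noindent
\emph{Let $n_V\ge2$. Choose any norm function, any point $T_0$ with ${\cal N}>0$ and $a_{IJ}$ positive definite, and any complex vector $F^I$ with $a_{IJ}F^I\bar F^J<6m_{3/2}^2$. Then there are gauge-singlet hypermultiplets and boundary superpotentials for which the Lagrangian (\ref{Leff}) has a Minkowski vacuum with all moduli and singlet scalars massive. In the limit of heavy stabilizers, this vacuum lies at $T_0$ and has the prescribed $F^I$ and $m_{3/2}$.}
\medskip

We introduce one SUSY-breaking field $X$ and, as in Refs.~\cite{MO,Otsuka}, one stabilizer $H_I$ for each modulus. The field $H_I$ has a charge $\kappa_I\ne0$ under the $I$-th vector multiplet only. The superpotential is
\begin{equation}
W=W_0(X)+\sum_IJ_IH_I\Big[e^{-\kappa_Iv^IX}-e^{-\kappa_I(T^I-T_0^I)}\Big].
\label{W}
\end{equation}
The last term is a tadpole at $y=L$. The other terms are located at $y=0$, and only their expansions through $X^3$ matter.

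For $v^I=0$ this is the usual supersymmetric stabilization, which makes $F^I$ negligible. For $v^I\ne0$ the stabilizers instead tie the moduli to $X$. Mixing between a modulus and a Polonyi field has been studied before in the context of uplifting~\cite{AHK}. Appendix~\ref{app:A} shows that for large $J_I$
\begin{equation}
T^I=T_0^I+v^IX,\qquad F^I=v^IF^X,\qquad H_I=F^{H_I}=0,
\label{curve}
\end{equation}
and that the remaining potential is that of one field, with $K$ restricted to this curve. The moduli are heavy, but their $F$-terms are not suppressed by their masses.

We set $w^I=F^I/(\sqrt3\,m_{3/2})$ and $p_X=1-p_T>0$. We then choose $v^I$ so that the curve is
\begin{equation}
T=T_0+w\zeta,\qquad X=\sqrt{p_X/2Y(z_X)}\;\zeta ,
\label{zeta}
\end{equation}
with $z_X$ evaluated at $T_0$. This normalizes $K_{\zeta\bar\zeta}=1$ at $\zeta=0$.

Appendix~\ref{app:B} shows that a cubic $W_0$ makes $\zeta=0$ a Minkowski extremum with $F^\zeta=\sqrt3\,m_{3/2}$, at which both real scalars have the mass (\ref{sg}). It also gives the curvature,
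\begin{equation}
R=k_4+p_X\big[4|B|^2+|\beta|^2\ell'(z_X)\big]-|k_3+2p_XB|^2
+p_X^2\Big[1-\Delta_{XX}\frac{\ell(z_X)}{z_X}\Big].
\label{R}
\end{equation}
Here $\beta=c_X\cdot w$ and $B=\beta\,[\ell(z_X)-1]/2$. The numbers $k_3$ and $k_4$ are the derivatives $\partial_\zeta^2\partial_{\bar\zeta}$ and $\partial_\zeta^2\partial_{\bar\zeta}^2$ of $-\ln{\cal N}$ at $\zeta=0$, and they do not depend on $c_X$.

For $n_V\ge2$ there is a nonzero covector $c$ with $c\cdot t=0$, and it has $c\cdot a^{-1}\cdot c>0$. Perturbing it slightly gives a covector $\hat c$ with
\begin{equation}
\hat c\cdot t>0,\qquad \hat c\cdot a^{-1}\cdot\hat c>(\hat c\cdot t)^2 .
\end{equation}
Take $c_X=\lambda\hat c$ and let $\lambda$ grow. Since $\ell-1\simeq-1/z$ and $\ell'\simeq1/z^2$ at large $z$, both $B$ and $|\beta|^2\ell'$ remain bounded. On the other hand, $\Delta_{XX}\ell(z_X)/z_X$ is positive and grows linearly in $\lambda$. Hence $R<2/3$ for large enough $\lambda$, and the statement is proved. Physically, the exchange of Kaluza--Klein vector multiplets stabilizes $X$, so no separate O'Raifeartaigh sector is needed.

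Choosing $F\propto a^{-1}\xi_a$ now saturates Eq.~(\ref{boundM}) for every $p_T<1$. The coefficient $1/2$ in Eq.~(\ref{boundm}) is also optimal. Indeed, for $p_T=0$, $z_\alpha=z_X=0$ and parallel charges, Eqs.~(\ref{general}) and (\ref{R}) give
\begin{equation}
m_\alpha^2=\tfrac12\big(|q_\alpha||q_X|-1\big)m_{3/2}^2,\qquad
m_X^2=\big(|q_X|^2-1\big)m_{3/2}^2 ,
\end{equation}
and the vacuum is stable for $|q_X|>1$.

A very large $\lambda$ would eventually make the 5D theory strongly coupled. The next model obtains the maximal growth without this limit.

\subsection{A weakly coupled model}
\label{sec:model}

We take four moduli $(T^0,U,S_1,S_2)$, with real parts $(t^0,u,s_1,s_2)$, and
\begin{equation}
{\cal N}=t^0\,(u^2-s_1^2-s_2^2),\qquad f_a=\frac{T^0}{g_a^2}+\xi_aS_1 ,
\end{equation}
where $\xi_a$ now denotes a single number. We stabilize the moduli at $t^0=1$, $s_1=s_2=0$ and $u\gg1$. Then $M_{\rm Pl}L=u$ and $a^{-1}={\rm diag}\,(2,u^2,u^2,u^2)$. The charges of the MSSM fields and of $X$ are
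\begin{equation}
c_\alpha=(0,\;z_\alpha/u,\;b_\alpha,\;b'_\alpha),\qquad c_X=(0,0,0,\gamma).
\end{equation}
The parameters $z_\alpha$ cancel in Eq.~(\ref{quartic}), which leaves
\begin{equation}
\Delta_{\alpha X}=u^2\gamma\,b'_\alpha,\qquad \Delta_{XX}=u^2\gamma^2 .
\label{cancel}
\end{equation}

We choose $w=(0,0,u,0)$, so that $p_T=p_X=1/2$ and $\beta=0$. Along the curve (\ref{zeta}),
\begin{equation}
-\ln{\cal N}={\rm const}+({\rm Re}\,\zeta)^2+\tfrac12({\rm Re}\,\zeta)^4+\dots
\end{equation}
Thus $k_3=0$ and $k_4=3/4$, and Eq.~(\ref{R}) gives $R=1-u^2\gamma^2/12$. Defining
\begin{equation}
M_0=\frac{\sqrt3}{2}\,(M_{\rm Pl}L)\,m_{3/2},
\label{M0}
\end{equation}
we obtain from Eqs.~(\ref{sg}) and (\ref{general})
\begin{equation}
\boxed{\begin{aligned}
M_a&=g_a^2\xi_aM_0,\qquad
{\cal A}_\alpha=b_\alpha\,[\ell(z_\alpha)-1]\,M_0,\\
m_\alpha^2&=\frac14m_{3/2}^2+\Big[\gamma b'_\alpha\frac{\ell(z_\alpha)}{z_\alpha}-b_\alpha^2\,\ell'(z_\alpha)\Big]M_0^2,\\
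m_X^2&=\frac13\gamma^2M_0^2-m_{3/2}^2 .
\end{aligned}}
\label{spectrum}
\end{equation}
The sector of moduli and singlets is stable for $|\gamma|u>2$.

Now let $u$ grow with $\xi_a$, $\gamma$, $b_\alpha$, $b'_\alpha$ and $z_\alpha$ fixed. No bulk coupling or bulk mass grows in units of $L$, but $M_0/m_{3/2}$ grows linearly. Asymptotically, the gaugino masses are $1/\sqrt2$ times the bound (\ref{linear}). The stabilized fields must have masses $m_T$ with $M_0\ll m_T\ll M_c$. For $\gamma$ of order one, the model therefore covers the range
\begin{equation}
M_0^2/M_{\rm Pl}\ll m_{3/2}\ll M_0 .
\label{range}
\end{equation}

The fourth modulus is only a convenience. Without $S_2$, the norm function is that of Ref.~\cite{Otsuka} in the variables $u\pm s_1$. Give $X$ the charge $\gamma$ along $S_1$ and take $w^{S_1}=u/\sqrt3$, so that $p_T=1/6$ and $k_4=1/12$. The same formulas give
\begin{equation}
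M_a=\tfrac12g_a^2\xi_a\,u\,m_{3/2},\qquad
m_X^2=\big(\tfrac5{18}\gamma^2u^2-\tfrac13\big)m_{3/2}^2 .
\end{equation}
The gauge kinetic function now contains the \emph{difference} of two large moduli, and this is how the limit $\sqrt3\,m_{3/2}$ is avoided.

We finally estimate the cutoff $\Lambda$ by naive dimensional analysis. The canonically normalized $s_1$ couples to the gauge fields with the decay constant $f=1/(g_a^2\xi_aL)$. Weak coupling requires $C\Lambda^3L\lesssim24\pi^3f^2$, with a group factor $C\simeq5$. For $g_a^2\xi_a=1/40$ this allows $\Lambda L\sim60$, independently of $u$. At this limit, $m_{3/2}/M_a=2f/(\sqrt3M_{\rm Pl})$ scales as $\Lambda^{3/2}L^{1/2}/M_{\rm Pl}$. The lower bound for a boundary operator, Eq.~(19) of Ref.~\cite{BHK}, scales as $\Lambda^2L/M_{\rm Pl}$. At equal cutoff, the bulk coupling thus permits a gravitino that is lighter by a factor of order $(\Lambda L)^{1/2}$.

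\section{Gravitino dark matter and the sparticle spectrum}
\label{sec:DM}

\subsection{Yukawa couplings, flavor and the Higgs boson mass}

We place the Yukawa couplings $\lambda_{\alpha\beta\gamma}$ at $y=0$. The physical couplings are $\lambda_{\alpha\beta\gamma}/(Z_\alpha Z_\beta Z_\gamma)^{1/2}$, so negative $z_\alpha$ give the usual exponential hierarchies~\cite{AHS}. A boundary term $(\mu_0+\mu_1X){\cal H}_u{\cal H}_d$ for the Higgs doublets gives independent values to $\mu$ and $B\mu$. There are two useful choices of the remaining charges.

The first is $b_\alpha=b'_\alpha=0$ for all quarks and leptons. Equation~(\ref{spectrum}) then gives
\begin{equation}
m_\alpha^2=\tfrac14m_{3/2}^2,\qquad{\cal A}_\alpha=0\qquad\text{for every }z_\alpha .
\end{equation}
The sfermion masses are positive and exactly universal, whatever the localization. No limit of strong localization is needed, in contrast to Refs.~\cite{AS,AOSY,DvG}. The Higgs charges still provide two free Higgs soft masses, as well as $A$-terms that are exactly proportional to the Yukawa matrices. The sfermions become heavy through renormalization, as in gaugino mediation~\cite{gm}.

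The second choice uses all the charges. We have $\ell(z)-1\neq0$ and $\ell(z)/z>0$ for every real $z$, so Eq.~(\ref{spectrum}) can be inverted:
\begin{equation}
\xi_a=\frac{M_a}{g_a^2M_0},\qquad
b_\alpha=\frac{{\cal A}_\alpha}{[\ell(z_\alpha)-1]M_0},\qquad
b'_\alpha=\frac{z_\alpha}{\gamma\,\ell(z_\alpha)}\Big[\frac{m_\alpha^2-m_{3/2}^2/4}{M_0^2}+b_\alpha^2\ell'(z_\alpha)\Big].
\label{invert}
\end{equation}
Hence \emph{any real gaugino masses, diagonal scalar masses and parameters ${\cal A}_\alpha$ can be realized, for any profiles $z_\alpha$ and any $m_{3/2}$ in the range (\ref{range}).} With this choice, degeneracy between generations is imposed through the charges and is not automatic.

Below $M_c$ the visible sector is the MSSM. If we insert into Eq.~(\ref{invert}) the running parameters of a flavor-diagonal MSSM point, evaluated at $M_c$, its low-energy spectrum carries over. As an example we use the natural point quoted in Sec.~1.1 of Ref.~\cite{BBZ}. It is specified at the unification scale by
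\begin{equation}
m_0(1,2)=30~{\rm TeV},\quad m_0(3)=6~{\rm TeV},\quad m_{1/2}=2.2~{\rm TeV},\quad A_0=-6~{\rm TeV},
\end{equation}
together with $\tan\beta=10$, $m_A=2$~TeV and $\mu=200$~GeV. According to that reference, it has $m_h\simeq125$~GeV, a $5.2$~TeV gluino, a Higgsino-like neutralino near $200$~GeV, and the tuning measure $\Delta_{\rm EW}=25$.

The ratio $M_a/g_a^2\simeq4.4$~TeV does not run at one loop. Choosing $\xi_a=0.05$, $\gamma=1$ and $m_{3/2}=2$~MeV, we find
\begin{equation}
M_0\simeq88~{\rm TeV},\quad u\simeq5\times10^7,\quad
M_c\simeq1.5\times10^{11}~{\rm GeV},\quad m_X\simeq51~{\rm TeV}.
\end{equation}
The largest charges belong to the $30$~TeV scalars, and they satisfy $b'_\alpha<1$ for $|z_\alpha|\le6$. There is ample room for $m_T\sim10^{10}$~GeV. Table~\ref{tab} compares this point with that of Ref.~\cite{Otsuka}.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}\hline
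 & Ref.~\cite{Otsuka} & This example\\ \hline
Gravitino mass & $395$ GeV & $2$ MeV\\
Gluino mass & $1.6$ TeV & $5.2$ TeV\\
$m_{\rm NLSP}/m_{3/2}$ & $1.05$ & $10^5$\\
$\mu$-tuning, $m_Z^2/2\mu^2$ & $2\%$ & $10\%$\\
Origin of gaugino masses & boundary operator & bulk action\\
Reheating temperature & $1.4\times10^9$ GeV & below $1$ TeV\\ \hline
\end{tabular}
\caption{Comparison of the two reference points. The MSSM masses in the last column are those of Ref.~\cite{BBZ}.}
\label{tab}
\end{table}

\subsection{NLSP decay and relic abundance of the gravitino}

A nearly pure Higgsino of mass $m_\chi$ decays into a gravitino and a $Z$ or Higgs boson. At large $\tan\beta$ the width is~\cite{Amb}
\begin{equation}
\Gamma_\chi\simeq\frac{m_\chi^5}{192\pi\,m_{3/2}^2M_{\rm Pl}^2}
\Big[\Big(1-\frac{m_Z^2}{m_\chi^2}\Big)^4+\Big(1-\frac{m_h^2}{m_\chi^2}\Big)^4\Big].
\end{equation}
For $m_\chi=200$~GeV the lifetime is
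\begin{equation}
\tau_\chi\simeq0.06~{\rm s}\,\Big(\frac{m_{3/2}}{2~{\rm MeV}}\Big)^2 .
\end{equation}
The Higgsino has a small freeze-out abundance, $\Omega_\chi\sim0.01$~\cite{BBZ}, and at this lifetime it does not disturb the light elements~\cite{BBN}. No right-handed sneutrino is needed. The Higgsino is stable on detector scales, so the collider signatures of the point are unchanged. Its decay contributes only $(m_{3/2}/m_\chi)\Omega_\chi\sim10^{-7}$ to the gravitino density.

The thermal production is the standard one for a light gravitino~\cite{MMY,CEH}. Suppose that radiation domination starts at a temperature $T_R$. A superpartner with $d_i$ states, mass $m_i$ and width $\Gamma_i=m_i^5/(48\pi m_{3/2}^2M_{\rm Pl}^2)$ into the gravitino contributes the yield
\begin{equation}
\frac{n_{3/2}}{s}=\frac{135\sqrt{90}}{8\pi^4g_*^{3/2}}\,
\frac{d_i\Gamma_iM_{\rm Pl}}{m_i^2}\,I\Big(\frac{m_i}{T_R}\Big),\qquad
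I(x)=\frac{2}{3\pi}\int_x^\infty y^3K_1(y)\,dy .
\end{equation}
Here $K_1$ is the modified Bessel function. This is the freeze-in formula of Ref.~\cite{CEH}, with the integral cut off at $T_R$. For $g_*\simeq120$, the gluino ($d_i=16$) alone gives
\begin{equation}
\Omega_{3/2}h^2\simeq1.05\;I(5.2~{\rm TeV}/T_R).
\end{equation}
Since $I(5.7)\simeq0.11$, this reaches the observed value $0.12$~\cite{Planck} at $T_R\simeq0.9$~TeV. Other decays and scatterings only add to the abundance. The total increases continuously from zero with $T_R$, so the observed value is obtained at a somewhat lower temperature. Gravitinos of this mass are cold dark matter~\cite{CEH}.

It remains to consider the scalars of the hidden sector. We assume that the Hubble rate during inflation is well below $m_T$, so that the heavy moduli are not displaced. We also assume that $X$ is left in the basin of our vacuum and that inflaton decay does not overproduce gravitinos.

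The field $X$ is too heavy to be produced thermally at $T_R$. Its width into two gravitinos is $m_X^5/(96\pi m_{3/2}^2M_{\rm Pl}^2)$, which corresponds to a lifetime of about $10^{-14}$~s. An initial displacement $\zeta_i$ starts to oscillate before reheating, with an energy fraction of about $|\zeta_i|^2/3$. Counting two gravitinos per quantum, we estimate
\begin{equation}
\frac{n_{3/2}}{s}\sim\frac{T_R\,|\zeta_i|^2}{2m_X},\qquad
\Omega_{3/2}^Xh^2\sim5\times10^3\,|\zeta_i|^2 .
\end{equation}
The range of the field is set by $M_c$ and $f$, both of which are below $10^{-6}M_{\rm Pl}$. This contribution is therefore negligible.

\section{Conclusion}
\label{sec:con}

We have found the largest hierarchy between the superpartners and the gravitino that the bulk action of flat 5D SUGRA can produce. It is controlled by the Chern--Simons couplings and by the charges under the non-gravitational vector multiplets, and at fixed couplings it grows at most as $M_{\rm Pl}L$. Stabilizers that tie the moduli to the SUSY-breaking field attain the bounds in Minkowski vacua with all moduli massive.

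In the explicit model, the gaugino masses, the $A$-terms and the scalar masses all arise at tree level and can all be parametrically larger than $m_{3/2}$. The ratio $m_{\rm NLSP}/m_{3/2}$, which was $1.05$ in Ref.~\cite{Otsuka}, can be $10^5$. A natural Higgsino NLSP then decays before BBN.

The construction has limitations. The vacua are local minima. Boundary K\"ahler terms, higher-derivative operators and loop thresholds were omitted, and they can violate flavor at a level that depends on the ultraviolet completion. The values of $\mu$ and $L$ are inputs, and gauge coupling unification is not explained when $M_c$ is low. We have also not supplied an inflaton. The moduli inflation of Ref.~\cite{Otsuka} reheats the universe to about $10^9$~GeV and cannot be used with an MeV gravitino, and thermal leptogenesis at that scale is excluded for the same reason. A low-scale inflaton within the same moduli space would complete the model.

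\appendix

\section{The vacuum with heavy stabilizers}
\label{app:A}

Integrating out heavy chiral multiplets through the superpotential is a standard procedure~\cite{BGS}. We give a direct argument here because the heavy fields carry large $F$-terms.

Write Eq.~(\ref{W}) as $W=W_0+\sum_IJ_IH_I\Phi_I(T,X)$, and let $J_I=j_I/\epsilon$ with fixed $j_I\neq0$. In place of $(T^I,H_I,X)$ we use the coordinates
\begin{equation}
\eta_I=J_I\Phi_I,\qquad h_I=J_IH_I,\qquad X .
\end{equation}
Then $T^I=T_0^I+v^IX+{\cal O}(\epsilon)$, $H_I={\cal O}(\epsilon)$ and $W=W_0+{\cal O}(\epsilon)$, and all of these are analytic in $\epsilon$.

Let $i$ run over $T^I$ and $X$. The K\"ahler potential depends on $H_I$ only through $|H_I|^2$, so the mixed metric $K_{H_I\bar\imath}$ is of order $\epsilon$. The covariant derivatives are
\begin{equation}
D_{H_I}W=\eta_I+{\cal O}(\epsilon),\qquad D_iW={\cal D}_i+{\cal O}(\epsilon),\qquad
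{\cal D}_i\equiv D_iW_0+\sum_Ih_I\,\partial_i\Phi_I .
\end{equation}
The potential is therefore smooth at $\epsilon=0$, where it equals
\begin{equation}
V_0=e^K\Big[\sum_I\frac{|\eta_I|^2}{K_{H_I\bar H_I}}
+K^{i\bar\jmath}\,{\cal D}_i\bar{\cal D}_{\bar\jmath}-3|W_0|^2\Big].
\end{equation}
All functions here are evaluated on the curve $T=T_0+vX$, $H_I=0$.

The $n_V$ covectors $\partial_i\Phi_I$ are linearly independent, and they span the annihilator of the tangent vector $\tau^i=(v^I,1)$. At fixed $X$, the function $V_0$ is thus quadratic in $(\eta,h)$ with a positive definite Hessian. Its minimum has $\eta_I=0$ and $K^{i\bar\jmath}\bar{\cal D}_{\bar\jmath}\,\partial_i\Phi_I=0$. These conditions say that $F^{H_I}=0$ and $F^i\propto\tau^i$, which is Eq.~(\ref{curve}). Using $\tau^i{\cal D}_i=\tau^iD_iW_0$, the value at the minimum is
\begin{equation}
V_{\rm eff}(X)=e^K\Big[\frac{|\tau^iD_iW_0|^2}{K_{i\bar\jmath}\,\tau^i\bar\tau^{\bar\jmath}}-3|W_0|^2\Big].
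\end{equation}
This is the supergravity potential of the single field $X$, with superpotential $W_0$ and with $K$ restricted to the curve.

Suppose that $V_{\rm eff}$ has a nondegenerate minimum at zero energy. Then so does $V_0$, and by the implicit function theorem the minimum persists for small $\epsilon$. Since $F^X\ne0$, the vacuum energy has a nonzero derivative with respect to the linear coefficient of $W_0$. A small shift of that coefficient therefore restores $V=0$.

The fields and their $F$-terms, and hence the soft terms, tend to their values at $\epsilon=0$. An overall rescaling of $W$ only rescales $V$, so the actual small parameter is $m_{3/2}/J_I$. Physically, the corrections are suppressed by the ratio of the light masses to $m_T$.

\section{The mass of the SUSY-breaking field}
\label{app:B}

Near $\zeta=0$ we can choose a holomorphic normal coordinate $\chi=\zeta+{\cal O}(\zeta^2)$ in which
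\begin{equation}
K=|\chi|^2+\tfrac14R\,|\chi|^4+k(\chi)+\overline{k(\chi)}+{\cal O}(|\chi|^5),
\end{equation}
with $k$ holomorphic and $R$ given by Eq.~(\ref{sg}). The four coefficients of a cubic polynomial $W_0(X)$ can be chosen so that
\begin{equation}
\ln W_0+k=\ln m_{3/2}-\sqrt3\,\chi-\frac{\chi^2}{2}-\frac{\chi^3}{3\sqrt3}+{\cal O}(\chi^4).
\end{equation}
For ${\cal G}=K+\ln|W_0|^2$ we then have, through second order,
\begin{equation}
{\cal G}_\chi=-\sqrt3+\bar\chi-\chi-\frac{\chi^2}{\sqrt3},\qquad
|{\cal G}_\chi|^2=3+2|\chi|^2,\qquad {\cal G}_{\chi\bar\chi}=1+R|\chi|^2 .
\end{equation}
It follows that
\begin{equation}
V_{\rm eff}=e^{\cal G}\Big(\frac{|{\cal G}_\chi|^2}{{\cal G}_{\chi\bar\chi}}-3\Big)
=(2-3R)\,m_{3/2}^2\,|\chi|^2+{\cal O}(|\chi|^3),
\end{equation}
and that $F^\zeta=\sqrt3\,m_{3/2}$ at the origin. For $R<2/3$ this is a nondegenerate Minkowski minimum, as required in Appendix~\ref{app:A}.

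It remains to compute $R$. Expanding $K=-3\ln(-\Omega/3)$ and using Eq.~(\ref{quartic}) with $G(z,z)=\ell(z)/z$, we find
\begin{equation}
K=-\ln{\cal N}+2Y(z_X)|X|^2+Y(z_X)^2\Big[1-\Delta_{XX}\frac{\ell(z_X)}{z_X}\Big]|X|^4+{\cal O}(|X|^6).
\end{equation}
On the curve (\ref{zeta}), with $z_X$ now denoting its vacuum value, this becomes
\begin{equation}
K=-\ln{\cal N}+p_X|\zeta|^2\rho+\frac{p_X^2}{4}\Big[1-\Delta_{XX}\frac{\ell(z_X)}{z_X}\Big]|\zeta|^4+{\cal O}(|\zeta|^5),
\end{equation}
where $\rho=Y(z_X+{\rm Re}\,\beta\zeta)/Y(z_X)$. By Eq.~(\ref{ident}), at the origin $\rho_\zeta=B$ and $\rho_{\zeta\bar\zeta}=|B|^2+|\beta|^2\ell'(z_X)/4$. Therefore
\begin{align}
K_{\zeta\bar\zeta}&=p_T+p_X=1,\qquad K_{\zeta\zeta\bar\zeta}=k_3+2p_XB,\nonumber\\
K_{\zeta\zeta\bar\zeta\bar\zeta}&=k_4+4p_X\rho_{\zeta\bar\zeta}+p_X^2\Big[1-\Delta_{XX}\frac{\ell(z_X)}{z_X}\Big].
\end{align}
Substituting these into Eq.~(\ref{sg}) gives Eq.~(\ref{R}). The terms of order $|Q|^6$ in Eq.~(\ref{Leff}) do not enter.

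\end{document}
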